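\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mytheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremangles}{Theorems~\ref{thm:cpn} and \ref{thm:g2rn}}
\newtheorem*{theoremhilbert}{Theorem~\ref{thm:hilbert}}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Poincar\'e duality angles without integration]{Poincar\'e duality angles without integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Poincar\'e duality angles of a compact Riemannian manifold with boundary
compare the harmonic representatives of its absolute and relative cohomology.
Shonkwiler computed them for the complement of a ball in complex projective
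space and for the complement of a tube in a Grassmannian of oriented
$2$-planes. This paper derives both formulas from one short argument. The
harmonic fields are written down from a single closed $2$-form, and the angles
are read off from their cohomology classes. No differential equation is solved
and no integral is evaluated.

The same viewpoint shortens the proof of Shonkwiler's theorem relating the
angles to the Hilbert transform for differential forms, and corrects a sign in
odd dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^m$ be a compact, connected, oriented Riemannian manifold with non-empty
boundary. By the work of Hodge, Morrey and Friedrichs, each of the groups
$H^p(M;\R)$ and $H^p(M,\partial M;\R)$ is realized by a space of closed and
co-closed $p$-forms. DeTurck and Gluck \cite{DG} singled out an \emph{interior
subspace} of each realization, and named the principal angles between the two
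interior subspaces the \emph{Poincar\'e duality angles} of $M$.

The main results of Shonkwiler's paper \cite{Sh} give these angles exactly for
two families of manifolds. In both, $n\ge2$ and $0<r<\pi/2$. The first family is
\[
  M_r:=\CP^n-B_r(x),
\]
the complement of an open ball in the Fubini--Study metric of diameter $\pi/2$.

\begin{mytheorem}[{\cite[Theorem 1]{Sh}}]\label{thm:cpn}
If $1\le k\le n-1$, then $M_r$ has exactly one Poincar\'e duality angle in
dimension $2k$. It is acute, and
\[
  \cos\theta_r^{2k}=\frac{1-\sin^{2n}r}
  {\sqrt{(1+\sin^{2n}r)^2+\frac{(n-2k)^2}{k(n-k)}\sin^{2n}r}}.
\]
\end{mytheorem}

The second family lies in the Grassmannian $G_2\R^{n+2}$ of oriented
$2$-planes. As in \cite{Sh}, its metric is the Hilbert--Schmidt norm on the
tangent spaces $\operatorname{Hom}(P,P^\perp)$. The planes containing a fixed
unit vector $e$ form a copy of $G_1\R^{n+1}=S^n$. Removing the open tube of
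radius $r$ about it leaves
\[
  N_r:=G_2\R^{n+2}-\nu_r(G_1\R^{n+1}).
\]

\begin{mytheorem}[{\cite[Theorem 2]{Sh}}]\label{thm:g2rn}
If $1\le k\le n-1$, then $N_r$ has exactly one Poincar\'e duality angle in
dimension $2k$. It is acute, and
\[
  \cos\theta_r^{2k}=\frac{1-\sin^{n}r}
  {\sqrt{(1+\sin^{n}r)^2+\frac{(n-2k)^2}{k(n-k)}\sin^{n}r}}.
\]
\end{mytheorem}

The proofs in \cite{Sh}, which appear to be the only ones in the literature,
treat the two families separately. Each determines the metrics on the orbits of
the isometry group, reduces the harmonic field equations to a second-order
ODE, solves it, and evaluates three $L^2$ inner products. The Grassmannian case
also uses invariant forms on a Stiefel manifold, and a further argument to
identify the interior cohomology.

The proof given here needs none of these steps. It rests on two observations.
First, projecting a closed form onto the Neumann fields does not change its
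cohomology class, so the angles can be found by comparing classes. Second, both
manifolds are K\"ahler and carry an explicit closed $2$-form $\psi$ which pulls
back to zero on the boundary. The products of $\psi$ with powers of the
K\"ahler form are the required Dirichlet fields, in every degree at once.

The first observation also gives a quick proof of the general theorem of
\cite{Sh} which connects the angles to the Dirichlet-to-Neumann operator
$\Lambda$ and the Hilbert transform $T=d_\partial\Lambda^{-1}$ of Belishev and
Sharafutdinov \cite{BS}.

\begin{mytheorem}[{cf.\ \cite[Theorem 4]{Sh}}]\label{thm:hilbert}
If $\theta_1^p,\dots,\theta_\ell^p$ are the Poincar\'e duality angles of $M^m$
in dimension $p$, then $T^2$, acting on the boundary traces of the Neumann
$p$-fields, has non-zero eigenvalues $(-1)^{p(m-p)}\cos^2\theta_j^p$.
\end{mytheorem}

The sign printed in \cite{Sh} is $(-1)^{pm+p+m}$. This agrees with the sign
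above for even $m$ and must be reversed for odd $m$; see
Section~\ref{sec:dn}.

Several ingredients come from earlier work. The description of the angles by a
product of two projections is in \cite[Section 2.1.3]{Sh}, and the harmonic
fields constructed below are necessarily multiples of those found there. The
$1$-form $\lambda$ of Section~\ref{sec:fields} is the usual Liouville form on
the complement of a hyperplane section, familiar from Biran's decomposition of
polarized K\"ahler manifolds \cite{Biran}. The identity \eqref{eqn:star} is an
elementary case of Weil's formula for the Hodge star \cite{Weil}. Similar radial
harmonic $2$-forms occur for Calabi metrics \cite[Section 5.4]{CGLP}. The
contribution of this paper is the way these are combined to prove
Theorems~\ref{thm:cpn} and \ref{thm:g2rn}. The proof of
Theorem~\ref{thm:hilbert} keeps Shonkwiler's idea of expressing $T$ through
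projections, but avoids the specially chosen primitives used in \cite{Sh} and
in the related \cite[Section 3]{SS}.

\subsection*{Organizational scheme}
Section~\ref{sec:prelim} fixes notation and states the standard Hodge theory
that is used. Theorems~\ref{thm:cpn} and \ref{thm:g2rn} are proved together in
Section~\ref{sec:angles}, which needs only Section~\ref{sec:pd}.
Theorem~\ref{thm:hilbert} is proved in Section~\ref{sec:dn}. No result of
\cite{Sh} is assumed, and its statement numbers refer to the 2009 arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Poincar\'e duality angles}\label{sec:pd}
Write $i:\partial M\to M$ for the inclusion and $b_p$ for the real Betti
numbers. A \emph{harmonic field} is a closed and co-closed form. The spaces of
\emph{Neumann} and \emph{Dirichlet} fields are
\[
  \cH^p_N:=\{\xi: d\xi=0,\ \delta\xi=0,\ i^*{\star}\xi=0\},\qquad
  \cH^p_D:=\{\xi: d\xi=0,\ \delta\xi=0,\ i^*\xi=0\}.
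\]
The Hodge--Morrey--Friedrichs theorem \cite[Chapter 2]{Schwarz} says that each
class in $H^p(M;\R)$ has a unique representative in $\cH^p_N$, and each class in
$H^p(M,\partial M;\R)$ has a unique representative in $\cH^p_D$.

Let $P_N$ and $P_D$ be the $L^2$-orthogonal projections onto these
finite-dimensional spaces. The Hodge star is an isometry exchanging Neumann and
Dirichlet fields, so $\star P_N=P_D\star$. Green's formula
\[
  \langle d\alpha,\beta\rangle_{L^2}
  =\langle\alpha,\delta\beta\rangle_{L^2}
  +\int_{\partial M}i^*\alpha\wedge i^*{\star}\beta
\]
shows that Neumann fields are orthogonal to exact forms. Consequently,
\begin{equation}\label{eqn:class}
  \text{if $\xi$ is closed, then $P_N\xi$ is the Neumann field cohomologous to $\xi$.}
\end{equation}

The interior subspaces are
\[
  \cI^p_N:=\{\xi\in\cH^p_N: i^*\xi\text{ is exact}\}
  \qquad\text{and}\qquad \cI^p_D:=\star\,\cI^{m-p}_N,
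\]
and the Poincar\'e duality angles $\theta^p_1,\dots,\theta^p_\ell$ are the
principal angles between them. That is, the $\cos\theta_j^p$ are the singular
values of the orthogonal projection from one subspace to the other.

All three theorems will be deduced from the operator
\[
  S:=P_N\star:\cH^p_N\longrightarrow\cH^{m-p}_N .
\]

\begin{lemma}\label{lem:S}
The non-zero eigenvalues of $(-1)^{p(m-p)}S^2$ on $\cH^p_N$, counted with
multiplicity, are $\cos^2\theta^p_1,\dots,\cos^2\theta^p_\ell$. Moreover,
$\ell\le\min\{b_p(M),b_{m-p}(M)\}$.
\end{lemma}

\begin{proof}
By \eqref{eqn:class}, exactness of
$H^p(M,\partial M)\to H^p(M)\to H^p(\partial M)$ means that
$\cI^p_N=P_N\cH^p_D$. Applying $\star$ to this equality in degree $m-p$ gives
$\cI^p_D=P_D\cH^p_N$. The maps $P_N:\cH^p_D\to\cH^p_N$ and
$P_D:\cH^p_N\to\cH^p_D$ are adjoint. Hence they vanish on the orthogonal
complements of the interior subspaces and restrict to isomorphisms between the
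interior subspaces. The $\cos^2\theta^p_j$ are therefore the non-zero
eigenvalues of $P_NP_D$, and
$S^2=P_NP_D\star\star=(-1)^{p(m-p)}P_NP_D$. Finally, $\ell$ is at most both
$\dim\cH^p_N=b_p(M)$ and $\dim\cH^p_D=b_{m-p}(M)$.
\end{proof}

\subsection{The Dirichlet-to-Neumann map}
For every $\varphi\in\Omega^p(\partial M)$, the problem
\begin{equation}\label{eqn:bvp}
  \Delta w=0,\qquad i^*w=\varphi,\qquad i^*\delta w=0
\end{equation}
has a solution $w\in\Omega^p(M)$, unique up to adding a Dirichlet field
\cite[Lemma 3.4.7]{Schwarz}. Following \cite{BS}, set
\[
  \Lambda\varphi:=i^*{\star}\,dw
  \qquad\text{and}\qquad T(\Lambda\varphi):=d_\partial\varphi,
\]
where $d_\partial$ is the exterior derivative on $\partial M$.
Lemma~\ref{lem:T} checks that $T$ is well defined on the image of $\Lambda$.

A harmonic field $\xi$ with $i^*\xi=0$ and $i^*{\star}\xi=0$ is zero, by unique
continuation \cite[Lemma 2]{CDGM}. Thus $i^*$ is injective on $\cH^p_N$.

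\section{Poincar\'e duality angles on complex projective space and Grassmannians}
\label{sec:angles}

Let $X$ be either $\CP^n$ or $G_2\R^{n+2}$. Let $s:X\to[0,\pi/2]$ be the
distance from $x$ in the first case, and from $G_1\R^{n+1}$ in the second. The
two cases will differ only in the codimension $q$ of this submanifold, which is
$2n$ or $n$ respectively. Put
\[
  M:=\{s\ge r\}\qquad\text{and}\qquad \eps:=\sin^q r,
\]
so that $M$ is $M_r$ or $N_r$. The two theorems then read as follows.

\begin{theoremangles}
For $1\le k\le n-1$, the manifold $M$ has exactly one Poincar\'e duality angle
$\theta$ in dimension $2k$. It is acute, and
\[
  \cos\theta=\frac{1-\eps}{\sqrt{(1+\eps)^2+\frac{(n-2k)^2}{k(n-k)}\,\eps}}.
\]
\end{theoremangles}

\subsection{The geometric situation}
Set $f:=\cos^2s$ and $Y:=\{f=0\}$. Use the convention
$d^c=\sqrt{-1}\,(\bar\partial-\partial)$, for which the Fubini--Study form is
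$-\frac14dd^c\log(|z_0|^2/|z|^2)$ wherever $z_0\ne0$.

\begin{lemma}\label{lem:geometry}
The manifold $X$ is K\"ahler of complex dimension $n$, the function $f$ is
smooth, and:
\begin{enumerate}
\item[(a)] $|ds|=1$ wherever $0<s<\pi/2$;
\item[(b)] the K\"ahler form is $\omega=-\frac{n}{2q}\,dd^c\log f$ on $X-Y$;
\item[(c)] $Y$ is a hyperplane or a smooth quadric in a copy of $\CP^n$, and
$M$ deformation retracts onto $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\CP^n$, take $x=[1:0:\dots:0]$. Then $f=|z_0|^2/|z|^2$, and (a) and (b) are
immediate.

For the Grassmannian, number the coordinates so that $e$ is the $0$th basis
vector. Sending the plane $P$ with oriented orthonormal basis $v,w$ to
$[z]=[v+\sqrt{-1}\,w]$ identifies $X$ with the quadric $\sum z_j^2=0$ in
$\CP^{n+1}$. A tangent vector at $P$ is a pair $v',w'\in P^\perp$, of squared
length $|v'|^2+|w'|^2$. Since $|z|^2=2$, its squared Fubini--Study length is
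half of this. Thus $X$ is K\"ahler, and $\omega$ is twice the restricted
Fubini--Study form.

Let $\phi$ be the angle between $e$ and $P$, so that
\[
  \cos^2\phi=\langle v,e\rangle^2+\langle w,e\rangle^2=2|z_0|^2/|z|^2 .
\]
Choose the basis with $\langle v,e\rangle=\cos\phi$ and $w\perp e$. The
derivative of $\cos^2\phi$ along $(v',w')$ is $2\cos\phi\,\langle v',e\rangle$,
and the component of $e$ in $P^\perp$ has length $\sin\phi$. Hence $|d\phi|=1$
for $0<\phi<\pi/2$. Rotating $v$ to $e$ is a path of length $\phi$ ending in
$G_1\R^{n+1}=\{\phi=0\}$, so $s=\phi$. This gives (a) and (b).

In both cases $Y=X\cap\{z_0=0\}$. Multiplying the $0$th coordinate of the
vectors in a line or plane by $\tau\in[0,1]$ replaces $\cot s$ by $\tau\cot s$
and fixes $Y$. Letting $\tau$ decrease from $1$ to $0$ proves (c).
\end{proof}

\subsection{Finding harmonic fields}\label{sec:fields}
On $M$, define the smooth function
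\[
  h:=\frac{\eps}{\sin^q s}=\eps\,(1-f)^{-q/2},
\]
which equals $1$ on $\partial M$ and $\eps$ on $Y$. On $M-Y$, define
\[
  \lambda:=-\frac{n}{2q}\,\frac{d^cf}{f}=\frac nq\tan s\;d^cs
  \qquad\text{and}\qquad \rho:=ds\wedge d^cs .
\]
Then $d\lambda=\omega$ by Lemma~\ref{lem:geometry}(b), and $dh=-qh\cot s\,ds$.
Therefore
\begin{equation}\label{eqn:psi}
  \psi:=d\big((1-h)\lambda\big)=(1-h)\,\omega+nh\,\rho .
\end{equation}
Because $(h-\eps)/f$ is a smooth function of $f\in[0,1)$, the $1$-form
$(h-\eps)\lambda$ extends smoothly across $Y$. So
$\psi=(1-\eps)\omega-d\big((h-\eps)\lambda\big)$ is a smooth closed form on all
of $M$, and
\begin{equation}\label{eqn:psiclass}
  [\psi]=(1-\eps)[\omega]\quad\text{in }H^2(M;\R).
\end{equation}

Write $\omega_j:=\omega^j/j!$, and for $1\le k\le n-1$ define the closed
$2k$-forms
\[
  \eta_k:=\psi\wedge\omega_{k-1}
  \qquad\text{and}\qquad \xi_k:=n\,\omega_k-\eta_k .
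\]

\begin{proposition}\label{prop:fields}
These forms satisfy $\star\eta_k=\xi_{n-k}$ and $\star\xi_k=\eta_{n-k}$.
Moreover, $\eta_k$ is a non-zero Dirichlet field and $\xi_k$ is a non-zero
Neumann field.
\end{proposition}

\begin{proof}
At a point of $M-Y$, complete the unit covectors $ds,d^cs$ to a unitary
coframe. Then $\omega=\rho_1+\dots+\rho_n$, where the $\rho_j$ are the area
forms of orthogonal complex lines and $\rho_1=\rho$. The form $\omega_k$ is the
sum of all products of $k$ distinct $\rho_j$, and $\rho\wedge\omega_{k-1}$ is the
sum of those products which contain $\rho_1$. The Hodge star takes each product
to the complementary one, so
\begin{equation}\label{eqn:star}
  \star\,\omega_k=\omega_{n-k},\qquad
  \star(\rho\wedge\omega_{k-1})=\omega_{n-k}-\rho\wedge\omega_{n-k-1}.
\end{equation}
By \eqref{eqn:psi}, $\eta_k=k(1-h)\,\omega_k+nh\,\rho\wedge\omega_{k-1}$. Hence
\[
  \star\eta_k+\eta_{n-k}
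  =\big(k(1-h)+nh+(n-k)(1-h)\big)\,\omega_{n-k}=n\,\omega_{n-k}
\]
on $M-Y$, and by continuity on $M$. This says that $\star\eta_k=\xi_{n-k}$. The
other identity follows because $\star\star=1$ in even degrees. In particular,
$\eta_k$ and $\xi_k$ are co-closed as well as closed.

Along $\partial M$, where $h=1$, the form $\eta_k$ equals
$n\,ds\wedge d^cs\wedge\omega_{k-1}$. This is non-zero, and its pullback to
$\partial M=\{s=r\}$ vanishes. So $\eta_k$ is a non-zero Dirichlet field, and
$\xi_k=\star\eta_{n-k}$ is a non-zero Neumann field.
\end{proof}

\subsection{Computing the Poincar\'e duality angle}
By \eqref{eqn:psiclass}, the absolute cohomology classes of these fields are
\[
  [\eta_k]=k(1-\eps)\,[\omega_k]
  \qquad\text{and}\qquad
  [\xi_k]=(n-k+k\eps)\,[\omega_k].
\]
Thus \eqref{eqn:class} gives
\[
  S\xi_{n-k}=P_N\eta_k=c_k\,\xi_k,
  \qquad\text{where}\quad c_k:=\frac{k(1-\eps)}{n-k+k\eps}.
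\]
It follows that $S^2\xi_k=c_kc_{n-k}\,\xi_k$. By Lemma~\ref{lem:S}, there is a
Poincar\'e duality angle $\theta$ in dimension $2k$ with
\[
  \cos^2\theta=c_kc_{n-k}
  =\frac{k(n-k)(1-\eps)^2}{(n-k+k\eps)\big(k+(n-k)\eps\big)}
  =\frac{(1-\eps)^2}{(1+\eps)^2+\frac{(n-2k)^2}{k(n-k)}\,\eps}.
\]
This angle is acute because $0<\eps<1$.

It remains to see that there is no other angle. By the Lefschetz hyperplane
theorem and Poincar\'e duality, a smooth hypersurface in $\CP^n$ has $b_j\le1$
for all $j\ne n-1$. By Lemma~\ref{lem:geometry}(c), the same holds for $M$. The
numbers $2k$ and $2n-2k$ cannot both equal $n-1$, so Lemma~\ref{lem:S} allows at
most one angle in dimension $2k$. This proves Theorems~\ref{thm:cpn} and
\ref{thm:g2rn}.\qed

\medskip
The formula can also be written as
\[
  \tan\theta=\frac{n}{\sqrt{k(n-k)}}\cdot\frac{\sqrt\eps}{1-\eps}.
\]
So as $r\to0$ the angle has order $r^{q/2}$, while $1-\cos\theta$ has order
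$r^q$. In particular, the bound $\theta=O(r^q)$ proposed in
\cite[Conjecture 3]{Sh} fails as stated, although it holds for $1-\cos\theta$ in
these examples.

\section{Connections with the Dirichlet-to-Neumann operator}\label{sec:dn}

Now let $M^m$ be arbitrary again. The only property of $T$ that is needed is the
following, which goes back to \cite{BS}.

\begin{lemma}\label{lem:T}
The operator $T$ is well defined on the image of $\Lambda$. If $\chi$ is an
exact harmonic field, then $i^*{\star}\chi$ lies in this image and
$T\,i^*{\star}\chi=i^*\chi$.
\end{lemma}

\begin{proof}
By Green's formula, a co-closed form $d\alpha$ with $i^*\alpha=0$ is zero. If
$w$ solves \eqref{eqn:bvp}, then $d\delta w=-\delta dw$ is such a form, so $dw$
is a harmonic field. If also $\Lambda\varphi=0$, then $dw$ is an exact Neumann
field. Hence $dw=0$ and $d_\partial\varphi=0$, which shows that $T$ is well
defined.

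Given $\chi=du$, let $w$ solve \eqref{eqn:bvp} with $\varphi=i^*u$. Then
$d(u-w)$ is co-closed and $i^*(u-w)=0$, so $\chi=dw$. Thus
$\Lambda\varphi=i^*{\star}\chi$ and $d_\partial\varphi=i^*\chi$.
\end{proof}

There are no angles in dimensions $0$ and $m$, since $b_m(M)=0$. In the
remaining dimensions, $T$ is simply $S$ seen from the boundary.

\begin{theoremhilbert}
Let $0<p<m$. For every $\xi\in\cH^p_N$,
\begin{equation}\label{eqn:TS}
  T\,i^*\xi=-(-1)^{p(m-p)}\,i^*S\xi .
\end{equation}
Hence $T^2$ preserves $i^*\cH^p_N$, and its non-zero eigenvalues there, counted
with multiplicity, are the numbers $(-1)^{p(m-p)}\cos^2\theta^p_j$.
\end{theoremhilbert}

\begin{proof}
By \eqref{eqn:class}, the harmonic field $\chi:=\star\xi-S\xi$ is exact. Since
$\xi$ and $S\xi$ are Neumann fields,
\[
  i^*{\star}\chi=(-1)^{p(m-p)}\,i^*\xi
  \qquad\text{and}\qquad i^*\chi=-i^*S\xi .
\]
Lemma~\ref{lem:T} now gives \eqref{eqn:TS}. Applying it in degrees $p$ and
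$m-p$, where the signs are equal, gives $T^2i^*\xi=i^*S^2\xi$. Since $i^*$ is
injective on $\cH^p_N$, the claim follows from Lemma~\ref{lem:S}.
\end{proof}

For comparison with \cite[Propositions 5.1 and 5.2]{Sh}, equation
\eqref{eqn:TS} gives
\[
  T\,i^*\xi=(-1)^{mp+p+1}\,i^*{\star}P_D\xi
  \qquad\text{and}\qquad
  T\,i^*{\star}\eta=-i^*P_N\eta
\]
for $\xi\in\cH^p_N$ and $\eta\in\cH^p_D$. The signs printed there are
$(-1)^{mp+1}$ and $(-1)^{m+p+1}$, and their product accounts for the extra
factor $(-1)^m$ in \cite[Theorem 4]{Sh}. The sign $(-1)^{p(m-p)}$ found here is
the one that \cite[Lemma 5.4]{Sh} obtains for $T^2$ on the traces of forms which
are both exact and co-exact.

\end{document}
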